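\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\def\IR{{\mathbb R}}
\def\IC{{\mathbb C}}
\def\ID{{\mathbb D}}
\def\IK{{\mathbb K}}
\def\IM{{\mathbb M}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Strict rank-one convexity and the Radon-Riesz property for planar mappings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let planar Sobolev mappings $f_j$ and their Jacobians converge weakly to $f$ and its Jacobian. We show that convergence of a polyconvex energy
\[ f\mapsto\int_\Omega W(Df(z))\;dz \]
forces strong convergence as soon as $W$ is strictly rank-one convex, and that this condition is necessary. The result holds in $W^{1,1}_{loc}$ for every frame-indifferent $W$, in particular for the integrands $\Phi(|Df|,J)$ of Martin and Yao. It holds for arbitrary $W$ if the mappings are homeomorphisms or lie in $W^{1,2}_{loc}$. Without one of these provisos it fails in $W^{1,q}$ for every $q<2$. For the $L^p$-mean distortion of homeomorphisms we obtain strong convergence at the endpoint Sobolev exponent, for all $p\geq1$ and with no hypothesis on the Jacobians.
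\end{abstract}

\section{Introduction}
Extremal problems for mappings of finite distortion are usually attacked by the direct method \cite{AIMO}, which produces only weakly convergent sequences. The distortion, the Beltrami coefficient and the Hopf differential are nonlinear in the derivatives, and strong convergence is needed to pass to the limit in them. Martin and Yao \cite[Theorem 1]{MY} showed that for energies $\int\Phi^p(|Df|,J(z,f))$ strong convergence can be extracted from weak convergence in $W^{1,q}_{loc}$, weak convergence of the Jacobians and convergence of the energy. They require $p,q>1$, a positive Jacobian in the limit, convexity of both $\Phi(x,y)$ and $\Phi(x,y)y^s$ for some $0<s<1-\frac1p$, and a condition by which $|Df|$ is recovered from $\Phi$ and $J$. Here we replace all of this by a single condition, which is necessary, and we treat general polyconvex integrands.

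\medskip

Results of this kind are due to Visintin \cite{V} for strictly convex integrands and to Evans and Gariepy \cite{EG} for uniformly strictly quasiconvex ones. Under growth conditions Sychev \cite{Sy} characterised the property by a strict form of quasiconvexity, and remarked that it is not trivial to describe the functionals which have it; see also \cite{SS}. That criterion involves all gradient Young measures, whereas ours is checked on line segments. For uniformly Lipschitz sequences and finite integrands which are strictly rank-one convex everywhere, our conclusion can be deduced from the compactness theorem of Faraco and Sz\'ekelyhidi \cite{FS}, which followed work of \v{S}ver\'ak \cite{Sv3}. Distortion problems, however, are set below $W^{1,2}$. Most of our work concerns that range, where the unrestricted statement turns out to be false.

\subsection{Polyconvexity and rank-one convexity}
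Let $\IM$ be the space of real $2\times2$ matrices, with operator norm $|A|$ and Hilbert-Schmidt norm $\|A\|$, and put $T(A)=(A,\det A)$. We call $W:\IM\to[0,\infty]$ \emph{polyconvex} \cite{Ball} if $W=G\circ T$ for some convex lower semicontinuous $G:\IM\times\IR\to[0,\infty]$. As $T$ is affine along lines of rank-one direction, $W$ is convex along them. We say $W$ is \emph{strictly rank-one convex at} $A$ if
\begin{equation}\label{strict}
2W(A)<W(A+R)+W(A-R)\quad\mbox{for every $R$ of rank one.}
\end{equation}
We say $W$ is \emph{frame-indifferent} if $W(OA)=W(A)$ for all rotations $O$. If $\Phi(x,y)\geq0$ is convex, lower semicontinuous and non-decreasing in $x$, then $\Phi(|A|,\det A)$ and $\Phi(\|A\|,\det A)$ are polyconvex and frame-indifferent.

Condition (\ref{strict}) is much weaker than strict convexity of $G$. For instance $x^2/y$ is linear on rays, yet the distortion $\|A\|^2/\det A$ satisfies (\ref{strict}) whenever $\det A>0$.

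\subsection{The Radon-Riesz property.}
By analogy with uniformly convex Banach spaces, an energy is said to have the Radon-Riesz property if weak convergence and convergence of the energy together imply strong convergence. Our main result allows the integrand and a weight to vary along the sequence.

\begin{theorem}\label{main}
Let $\Omega\subset\IC$ be a domain and $1\leq q<\infty$. Assume that
\begin{itemize}
\item $f_j\rightharpoonup f$ weakly in $W^{1,q}_{loc}(\Omega,\IC)$,
\item if $q<2$, then $J(z,f_j)\rightharpoonup J(z,f)$ weakly in $L^1_{loc}(\Omega)$,
\item $W$ is polyconvex, and strictly rank-one convex at $Df(z)$ for almost every $z$,
\item $W_j:\IM\to[0,\infty]$ are Borel functions with $\liminf W_j(A_j)\geq W(A)$ whenever $A_j\to A$, the measurable weights $\eta_j,\eta:\Omega\to(0,\infty)$ satisfy $\eta_j\to\eta$ almost everywhere, and
\begin{equation}\label{energy}
\limsup_{j\to\infty}\int_\Omega W_j(Df_j)\,\eta_j\leq\int_\Omega W(Df)\,\eta<\infty,
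\end{equation}
\item at least one of the following holds:
\begin{enumerate}
\item[(a)] $W$ is frame-indifferent;
\item[(b)] each $f_j$ is a homeomorphism onto its image or lies in $W^{1,2}_{loc}(\Omega)$.
\end{enumerate}
\end{itemize}
Then the whole sequence converges strongly:
\begin{itemize}
\item $W_j(Df_j)\eta_j\to W(Df)\eta$ in $L^1(\Omega)$,
\item $f_j\to f$ in $W^{1,r}_{loc}(\Omega)$, for $r=1$ and for $1<r<q$,
\item $J(z,f_j)\to J(z,f)$ in $L^1_{loc}(\Omega)$, provided when $q=2$ that the Jacobians converge weakly there,
\item $\mu_{f_j}\to\mu_f$ in $L^r_{loc}(\Omega)$ for all $r<\infty$, provided $J(z,f_j)\geq0$ and $J(z,f)>0$ almost everywhere.
\end{itemize}
Here $\mu_f=f_{\bar z}/f_z$, with $\mu_f=0$ where $f_z=0$.
\end{theorem}

Note that (b) is automatic if $q\geq2$, and that it asks for no uniform bound in $W^{1,2}_{loc}$. The theorems of \cite{MY} fall under (a); see \S\ref{Phi}. The next two results show that neither (\ref{strict}) nor the last hypothesis can be dropped.

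\begin{theorem}\label{nec}
Let $W$ be polyconvex, and finite but not strictly rank-one convex at $A$. Then there are uniformly Lipschitz mappings $f_j$ of the unit disk $\ID$, converging uniformly to $Az$, such that $\int_\ID W(Df_j)\to\int_\ID W(A)$ while $|Df_j-A|$ equals a fixed positive constant almost everywhere. If $\det A\neq0$ they can be taken to be homeomorphisms.
\end{theorem}

So, under (a) or (b), a polyconvex energy has the Radon-Riesz property if and only if its integrand is strictly rank-one convex wherever it is finite.

\begin{theorem}\label{counter}
There is a finite polyconvex $W$, strictly rank-one convex at every matrix, with the following property. For each $1\leq q<2$ there are $f_j\rightharpoonup z$ in $W^{1,q}(\ID)$ with $J(z,f_j)=1$ almost everywhere and $\int_\ID W(Df_j)\to\int_\ID W(I)$, such that no subsequence of $Df_j$ converges in measure.
\end{theorem}

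In \S\ref{higher} we show that Theorem \ref{main} has no analogue in $\IR^n$ for $n\geq4$.

\section{Proof of Theorem \ref{main}.}
The plan is as follows. Any oscillation of $Df_j$ gives a case of equality in Jensen's inequality. After an affine change of variables, (\ref{strict}) confines the oscillation to the two-sheeted hyperboloid
\[ H=\{X\in\IM:X=X^T,\ \det X=1\}. \]
An inequality of \v{S}ver\'ak \cite{Sv1} separates the sheets in $W^{1,2}$. We extend it to smooth sequences which are only equi-integrable, together with their Jacobians, and then reduce both (a) and (b) to that case.

The hypotheses pass to subsequences, so it is enough to prove the conclusions along a subsequence. We write $\ID(z,r)$ for a disk, $\ID_r=\ID(0,r)$, and $\cM$ for the Hardy-Littlewood maximal operator, functions being extended by zero.

\subsection{Young measures}
We may assume that $Df_j$ generates a Young measure $(\nu_z)_{z\in\Omega}$. We use the following standard facts \cite{P}, where $\psi$ is continuous and $E\Subset\Omega$.
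\begin{enumerate}
\item[(Y1)] If $\psi(Df_j)$ is equi-integrable on $E$, it converges weakly in $L^1(E)$ to $\langle\nu_z,\psi\rangle=\int\psi\,d\nu_z$.
\item[(Y2)] If $\psi\geq0$ then $\liminf\int_E\psi(Df_j)\geq\int_E\langle\nu_z,\psi\rangle$. If the integrals converge to the right hand side, and this is finite, then $\psi(Df_j)$ is equi-integrable on $E$.
\item[(Y3)] Sequences whose difference tends to $0$ in measure generate the same Young measure. A sequence converges locally in measure exactly when almost every $\nu_z$ is a Dirac mass.
\end{enumerate}

Suppose $q\geq2$. On each disk $U\Subset\Omega$ the decomposition lemma \cite[Lemma 1.2]{FMP} gives, along a subsequence, $v_j\in W^{1,2}(U)$ with $|Dv_j|^2$ equi-integrable and $|\{v_j\neq f_j\}|\to0$. These generate the same Young measure and converge weakly to $f$ in $W^{1,2}(U)$. Their Jacobians are equi-integrable and converge to $J(z,f)$ as distributions, hence weakly in $L^1(U)$. So for every $q$ the Young measure is locally generated by a sequence with weakly convergent Jacobians.

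Let $\nu$ be a probability measure on $\IM$ with barycentre $\bar\nu$. We call $\nu$
\begin{itemize}
\item \emph{balanced} if $T$ is $\nu$-integrable and $\langle\nu,\det\rangle=\det\bar\nu$;
\item a \emph{gradient measure} if the constant family $\nu$ is generated on a disk by an equi-integrable sequence $Dg_k$, with $g_k\in W^{1,1}$;
\item \emph{regular} if moreover the $g_k$ can be chosen smooth, with $J(z,g_k)$ equi-integrable.
\end{itemize}
By scaling, the choice of disk is immaterial. By smooth approximation, the $g_k$ can be taken smooth in the second definition, and $g_k\in W^{1,2}$ is enough in the third. We always add constants so that $g_k\to\bar\nu z$ in $L^1$. All three properties are preserved by the maps $A\mapsto PAQ+A_0$ with $P,Q$ invertible.

\begin{lemma}\label{jensen}
For almost every $z$, the measure $\nu_z$ is balanced, $\bar\nu_z=Df(z)$, and $\langle\nu_z,W\rangle=W(Df(z))<\infty$.
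\end{lemma}
\pf The first two claims follow from (Y1). Put
\[ V_k(A)=\inf\big\{\min(W_j(B),k)+k|A-B|:\ j\geq k,\ B\in\IM\big\}. \]
These functions are bounded, continuous and increasing in $k$, and $V_k\leq W_j$ for $j\geq k$. If $c=\sup_kV_k(A)<\infty$, there are $j_k\to\infty$ and $B_k\to A$ with $\limsup W_{j_k}(B_k)\leq c$. Hence $\sup_kV_k\geq W$. For $E\Subset\Omega$, (Y1) gives
\[ \liminf_{j\to\infty}\int_\Omega W_j(Df_j)\eta_j\geq\int_E\langle\nu_z,V_k\rangle\min(\eta,k). \]
By monotone convergence and (\ref{energy}),
\begin{equation}\label{lower}
\int_\Omega\langle\nu_z,W\rangle\,\eta\leq\int_\Omega W(Df)\,\eta.
\end{equation}
Jensen's inequality for $G$ gives $\langle\nu_z,W\rangle\geq W(Df(z))$, so equality holds almost everywhere.\done

The next lemma is the localisation principle of Kinderlehrer and Pedregal \cite{KP}.

\begin{lemma}\label{blow}
For almost every $z_0$, $\nu_{z_0}$ is a gradient measure, generated on $\ID$ by mappings $g_k(z)=r_k^{-1}f_{j_k}(z_0+r_kz)+c_k$. If the $J(z,f_j)$ are locally equi-integrable, the $J(z,g_k)$ can be taken equi-integrable.
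\end{lemma}
\pf Let $\psi$ range over a countable dense subset of $C_0(\IM)$, the function $|A|$ and, in the second case, $|\det A|$. Let $z_0$ be a Lebesgue point of all the functions $\langle\nu_z,\psi\rangle$. For $\xi\in C(\overline\ID)$,
\[ \lim_{r\to0}\lim_{j\to\infty}\int_\ID\xi(z)\,\psi(Df_j(z_0+rz))\,dz=\langle\nu_{z_0},\psi\rangle\int_\ID\xi. \]
Take a diagonal sequence and apply (Y2).\done

\subsection{Equality in Jensen's inequality}
We call $\nu$ \emph{exceptional} if it is balanced and not a Dirac mass, $\langle\nu,W\rangle=W(\bar\nu)<\infty$, and (\ref{strict}) holds at $\bar\nu$. By Lemma \ref{jensen}, almost every $\nu_z$ is a Dirac mass or exceptional.

\begin{lemma}\label{structure}
Let $\nu$ be exceptional and let $V$ be the linear span of $\supp\nu-\bar\nu$.
\begin{enumerate}
\item The determinant takes both signs on $V$. There is a linear functional $\ell\neq0$ on $V$ such that $\det$ is definite on $\ker\ell$, and $\det(A-\bar\nu)=\ell(A-\bar\nu)$ on $\supp\nu$.
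\item $W$ agrees $\nu$-almost everywhere with an affine function.
\item There are invertible $P,Q$ such that $I+P(A-\bar\nu)Q\in H$ for all $A\in\supp\nu$.
\end{enumerate}
\end{lemma}
\pf Write $B=A-\bar\nu$, so that $\int T(B)\,d\nu=0$. Let $L$ be the span of the vectors $T(B)$, $A\in\supp\nu$. The map $\phi\mapsto\int\phi\,T(B)\,d\nu$ takes $L^\infty(\nu)$ onto $L$, since a functional which kills its range kills $T(B)$ on the support. Constants are sent to $0$, so functions $\phi$ of mean zero suffice.

Suppose $|\phi|\leq1$, $\int\phi\,d\nu=0$ and $\int\phi\,T(B)\,d\nu=(R,0)$ with $\det R=0$. The probability measures $(1\pm\phi)\nu$ are balanced with barycentres $\bar\nu\pm R$, so Jensen's inequality gives
\begin{equation}\label{tilt}
W(\bar\nu\pm R)\leq W(\bar\nu)\pm\int\phi\,W\,d\nu.
\end{equation}
If $R\neq0$ this contradicts (\ref{strict}). By scaling, $\det$ has no non-trivial zero on $V_0=\{R:(R,0)\in L\}$, and so is definite there.

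If $\det$ were semidefinite on $V$, then $\int\det B\,d\nu=0$ would give $\det B=0$ on the support. Then $B\in V_0$, so $B=0$ and $\nu$ would be a Dirac mass. Thus $\det$ takes both signs on $V$, and $V_0\neq V$. It follows that $(0,1)\notin L$, so $L$ is the graph of a functional $\ell$ on $V$ with kernel $V_0$. This proves 1.

With $R=0$, (\ref{tilt}) says that every bounded $\phi$ annihilating $1$ and the components of $T$ also annihilates $W$. So $W$ lies in their span in $L^1(\nu)$. As $\det$ is affine on the support, 2 follows.

Let $[\cdot,\cdot]$ be the symmetric bilinear form with $[A,A]=\det A$. It has signature $(2,2)$, so $V_0$ lies in a definite plane $\Pi$, and $\IM=\Pi\oplus\Pi^\perp$ with $\Pi^\perp$ definite. Choose $B_1\in V$ with $\ell(B_1)=1$. By 1, $B_1\notin\Pi$. Let $N$ be the multiple of the $\Pi^\perp$-component of $B_1$ for which $2[N,B_1]=-1$. Then $\det N\neq0$ and $\ell=-2[N,\cdot]$ on $V$, so $\det(N+B)=\det N$ on the support.

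Take $N'\in\Pi^\perp$ with $[N,N']=0$ and $\det N'=\det N$. Then $N'$ is orthogonal to $V$. The matrices $X=I+N^{-1}B$ and $Y=N^{-1}N'$ satisfy
\[ \det X=\det Y=1,\qquad [X,Y]=0,\qquad \tr Y=2[I,Y]=0. \]
So $Y^2=-I$, and $Q^{-1}YQ$ is the rotation through $\pi/2$ for some invertible $Q$. The matrices orthogonal to this rotation are the symmetric ones, and conjugation preserves the form. Hence $Q^{-1}XQ\in H$, which is 3.\done

\subsection{\v{S}ver\'ak's inequality for regular measures}
For symmetric $X$ put $\det^+X=\det X$ if $X$ is positive semidefinite, and $\det^+X=0$ otherwise. \v{S}ver\'ak \cite{Sv1} proved that this continuous function is quasiconvex on symmetric matrices. It has quadratic growth, while our mappings are curl-free only up to an error which is small in $L^1$. Two lemmas prepare for this difficulty.

\begin{lemma}\label{potential}
Let $g_k:U\to\IC$ and $u_k:U\to\IR$ be smooth in a disk $U$, with $Dg_k$ equi-integrable and $\Delta u_k=\dv g_k$. If $g_k$ and $u_k$ converge in $L^1(U)$, then $u_k$ converges locally uniformly.
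\end{lemma}
\pf Fix a cut-off $\chi\in C_0^\infty(U)$ and put
\[ \varphi=\chi(g_k-g_l),\qquad w(z)=\frac1{2\pi}\int\frac{\langle z-\zeta,\varphi(\zeta)\rangle}{|z-\zeta|^2}\,d\zeta, \]
so that $\Delta w=\dv\varphi$. Integration by parts along rays gives $\int\psi(\zeta)|z-\zeta|^{-1}d\zeta\leq\int|\nabla\psi|$ for compactly supported Lipschitz $\psi\geq0$. With $\psi=(|\varphi|-\varepsilon)^+$ we find
\[ \|w\|_\infty\leq C\varepsilon+\int_{\{|\varphi|>\varepsilon\}}|D\varphi|. \]
By equi-integrability $w\to0$ uniformly as $k,l\to\infty$. In the interior of $\{\chi=1\}$ the function $u_k-u_l-w$ is harmonic and tends to $0$ in $L^1$, hence locally uniformly.\done

For continuous $u$, let $\cP(u)$ be the set of $p\in\IC$ for which the minimum of $u(z)-\langle p,z\rangle$ over $\overline\ID_{1/2}$ is attained at a point of $\overline\ID_{1/4}$.

\begin{lemma}\label{key}
Let $\Theta\geq0$ be increasing with $\Theta(t)/t\to\infty$, and let $\Lambda>0$. There is $\delta>0$ such that, for $g$ and $u$ smooth on $\overline\ID$, the conditions
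\[ \Delta u=\dv g,\qquad\int_\ID\Theta(|Dg|)\leq\Lambda,\qquad\int_\ID|g-\nabla u|\leq\delta \]
imply $|\cP(u)|\leq1+\int_\ID|J(z,g)|$.
\end{lemma}
\pf Suppose $g_k,u_k$ are counterexamples with $\delta=1/k$. Subtracting a constant from $g_k$ and a matching affine function from $u_k$ only translates $\cP(u_k)$, so we may assume both have mean zero. Along a subsequence $u_k\to u$ and $g_k\to\nabla u$ in $L^1$, where $u\in W^{2,1}(\ID)$ because $Dg_k$ is equi-integrable. By Lemma \ref{potential}, $u_k\to u$ uniformly on $\overline\ID_{1/2}$. The sets $\cP(u_k)$ are therefore uniformly bounded and accumulate only on the compact set $\cP(u)$. Thus $\limsup|\cP(u_k)|\leq|\cP(u)|$.

We claim that almost every $p\in\cP(u)$ lies in $g_k(\ID)$ for all large $k$. Fatou's lemma and the area formula then give $|\cP(u)|\leq\liminf\int_\ID|J(z,g_k)|$, a contradiction.

For almost every $p$, the set $\{\nabla u=p\}$ is null and the concave function $p\mapsto\min_{\overline\ID_{1/2}}(u-\langle p,z\rangle)$ is differentiable, so that the minimum point is unique. Fix such a $p\in\cP(u)$. We may assume $p=0$. Suppose that, along a subsequence, $g_k$ has no zero in $\ID$.

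Let $v_k$ be mollifications of $u$, converging uniformly and in $W^{2,1}$ on $\overline\ID_{1/2}$. There are fixed $a<b$ such that for large $k$
\[ \min_{\overline\ID_{1/2}}v_k<a<b<\min_{\partial\ID_{1/2}}v_k. \]
Put $E_k=\{z\in\ID_{1/2}:|g_k-\nabla v_k|>\frac12|\nabla v_k|\}$. As $\nabla u\neq0$ almost everywhere, $|E_k|\to0$.

For each regular value $t\in(a,b)$, the level set $\{v_k=t\}$ contains a smooth Jordan curve $\gamma\subset\ID_{1/2}$. We show that
\begin{equation}\label{curve}
\int_{\gamma\cap E_k}\frac{|Dg_k|+2|D^2v_k|}{|\nabla v_k|}\,ds\geq\frac12.
\end{equation}
If $\gamma\subset E_k$, this holds because the curvature of $\gamma$ is at most $|D^2v_k|/|\nabla v_k|$ and its total curvature is at least $2\pi$. Otherwise $\rho=|g_k-\nabla v_k|/|\nabla v_k|$ is at most $\frac12$ somewhere on $\gamma$. Along $\gamma$ the normal field $\nabla v_k$ has winding number $1$, while $g_k$ has winding number $0$. So $\rho\geq1$ somewhere on $\gamma$. Where $\frac12<\rho<1$, the integrand in (\ref{curve}) dominates $|\nabla\rho|$, and (\ref{curve}) follows again.

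By Sard's theorem and the coarea formula,
\[ \frac{b-a}2\leq\int_{E_k}|Dg_k|+2|D^2v_k|. \]
The right hand side tends to $0$ by equi-integrability. This proves the claim.\done

\begin{lemma}\label{sverak}
If $\nu$ is regular and supported on symmetric matrices, and $\bar\nu=I$, then $\langle\nu,\det^+\rangle\geq1$.
\end{lemma}
\pf Take $g_k$ on $\ID_3$ as in the definition of regularity. Let $\omega_k=\chi\curl g_k$, where $\chi\in C_0^\infty(\ID_3)$ equals $1$ on $\ID_2$. By (Y1), $\|\omega_k\|_1\to0$. The smooth field
\[ e_k(z)=\frac{i}{2\pi}\int\frac{\omega_k(\zeta)}{\bar z-\bar\zeta}\,d\zeta \]
has divergence $0$ and curl $\omega_k$, and tends to $0$ in $L^1(\ID_2)$. So on $\ID_2$ we have $g_k=\nabla u_k+e_k$ with $\Delta u_k=\dv g_k$. After adding constants, Lemma \ref{potential} gives $u_k\to\frac12|z|^2$ uniformly on $\overline\ID$.

We next observe that
\[ e_k^\#(z):=\sup_{r>0}\,\min_{c\in\IC}\,\frac1{r^3}\int_{\ID(z,r)}|e_k-c|\leq C\big(\cM\omega_k(z)+{\mathcal S}^*\omega_k(z)\big), \]
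where ${\mathcal S}^*$ is the maximal Beurling transform. To see this, split $\omega_k$ into its parts inside and outside $\ID(z,2r)$. The first contributes at most $Cr^3\cM\omega_k(z)$ to the integral. The second contributes an antiholomorphic function, whose derivative is at most $C{\mathcal S}^*\omega_k(z)$ at $z$ and oscillates by at most $C\cM\omega_k(z)$ on $\ID(z,r)$. Both operators are of weak type $(1,1)$ \cite[Chapters I, II]{St}, so $e_k^\#\to0$ in measure. As $|De_k|\leq Ce_k^\#$, the Hessians $D^2u_k$ generate $\nu$.

By de la Vall\'ee Poussin's criterion there is an increasing superlinear $\Theta$, with $\Theta(t)\geq t$, for which $\int_{\ID_3}\Theta(|Dg_k|)$ is bounded. Fix a large $\Lambda$, and let $\delta$ be given by Lemma \ref{key} for $\Theta$ and $9\pi\Lambda$. The open sets
\[ O_k=\{\cM(\Theta(|Dg_k|))>\Lambda\}\cup\{27e_k^\#>\delta\} \]
satisfy $\limsup|O_k|\leq C/\Lambda$.

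Let $\Gamma_k$ be the set of points of $\overline\ID_{1/2}$ at which the tangent plane to $u_k$ lies below $u_k$ over all of $\overline\ID$. By uniform convergence, $\nabla u_k(\Gamma_k)$ eventually contains any compact subset of $\ID_{1/2}$. Hence
\begin{equation}\label{total}
\liminf_{k\to\infty}|\nabla u_k(\Gamma_k)|\geq\frac\pi4.
\end{equation}
On $\Gamma_k\setminus O_k$ we have $D^2u_k\geq0$ and $|D^2u_k|\leq\Lambda+C\delta$. The area formula and (Y1), applied to a truncation of $\det^+$, give
\begin{equation}\label{good}
\limsup_{k\to\infty}|\nabla u_k(\Gamma_k\setminus O_k)|\leq\frac\pi4\,\langle\nu,{\det}^+\rangle.
\end{equation}

Take a Whitney covering of $\Gamma_k\cap O_k$ by disks $\ID(z_i,r_i/4)$, with $z_i\in\Gamma_k\cap O_k$ and $r_i=\frac12\dist(z_i,\IC\setminus O_k)$, such that the overlap of the disks $U_i=\ID(z_i,r_i)$ is bounded by an absolute constant. For large $\Lambda$ and $k$ we have $r_i<\frac12$, so $U_i\subset\ID\cap O_k$. Each $U_i$ lies in a disk of radius $3r_i$ centred outside $O_k$. Therefore, for a suitable constant $c_i$, Lemma \ref{key} applies to
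\[ g(z)=r_i^{-1}\big(g_k(z_i+r_iz)-c_i\big),\qquad u(z)=r_i^{-2}u_k(z_i+r_iz). \]
The set $\nabla u_k(\Gamma_k\cap\ID(z_i,r_i/4))$ lies in $r_i\cP(u)$, so it has area at most $\int_{U_i}(1+|J(z,g_k)|)$. Summing over $i$ and using (\ref{total}) and (\ref{good}),
\[ \frac\pi4\leq\frac\pi4\,\langle\nu,{\det}^+\rangle+C\limsup_{k\to\infty}\int_{\ID\cap O_k}\big(1+|J(z,g_k)|\big), \]
with $C$ absolute. The Jacobians are equi-integrable, so the last term tends to $0$ as $\Lambda\to\infty$.\done

\begin{lemma}\label{rigid}
No exceptional measure is regular.
\end{lemma}
\pf Otherwise Lemma \ref{structure} gives a regular measure on $H$, with barycentre $I$, which is not a Dirac mass. Now $\det^+$ is $1$ on the positive definite sheet of $H$ and $0$ on the other. By Lemma \ref{sverak} the measure is carried by the first. There $\tr X\geq2$, with equality only at $I$. The mean of the trace is $2$, so the measure is the Dirac mass at $I$, a contradiction.\done

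\subsection{Homeomorphisms and frame-indifferent integrands}
\begin{lemma}\label{homeo}
Let $\nu$ be a gradient measure generated by homeomorphisms $g_k$. Then $\langle\nu,|\det|\rangle\leq|\det\bar\nu|$. If $\nu$ is balanced, it is regular.
\end{lemma}
\pf Hencl and Pratelli \cite[Theorem 1.1]{HP} proved that a planar $W^{1,1}$-homeomorphism can be approximated in $W^{1,1}$ by smooth diffeomorphisms. So we may take the $g_k$ to be diffeomorphisms defined on $\ID$. Choose a superlinear $\Theta$ with $\int_\ID\Theta(|Dg_k|)$ bounded. By Fubini's theorem and Fatou's lemma there are $0<r<1$ and a subsequence for which $g_k\to\bar\nu z$ in $L^1(\partial\ID_r)$ and $\int_{\partial\ID_r}\Theta(|Dg_k|)$ is bounded. The $g_k$ are then equicontinuous on $\partial\ID_r$ and converge uniformly there. As $g_k(\ID_r)$ lies in the convex hull of $g_k(\partial\ID_r)$,
\[ \limsup_{k\to\infty}\int_{\ID_r}|J(z,g_k)|=\limsup_{k\to\infty}|g_k(\ID_r)|\leq\pi r^2|\det\bar\nu|. \]
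Both claims follow from (Y2), since $|\det\bar\nu|\leq\langle\nu,|\det|\rangle$ for balanced $\nu$.\done

Under (a) we construct the homeomorphisms. The tools are the maximal function truncation of Acerbi and Fusco \cite{AF} and Minty's use of Kirszbraun's theorem to extend monotone maps \cite{Mi}.

\begin{lemma}\label{monotone}
Let $\nu$ be a balanced gradient measure. Suppose that for some $m$ we have $\langle A\xi,\xi\rangle\geq-m|\xi|^2$ for all $A\in\supp\nu$ and all $\xi$. Then $\nu$ is regular.
\end{lemma}
\pf Adding a multiple of $I$, we may assume $\langle A\xi,\xi\rangle\geq2|\xi|^2$ on the support, and then $\det A>0$ there. Take smooth generating maps $g_k$ on $\ID_3$ and put $h_k=\max_{|\xi|=1}(2-\langle Dg_k\xi,\xi\rangle)^+$. By (Y1), $\|h_k\|_1\to0$. Choose $1\leq\Lambda_k\to\infty$ with $\Lambda_k^2\|h_k\|_1\to0$, and let
\[ E_k=\{z\in\ID:\ \cM|Dg_k|\leq\Lambda_k,\ \ 128\Lambda_k^2\,\cM h_k\leq1\}. \]
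Then $|\ID\setminus E_k|\to0$.

Let $z,w\in E_k$ and $d=|z-w|>0$, and let $g^\rho$ denote the average of $g_k$ over disks of radius $\rho\leq d$. At $z$ and $w$ we have $|g_k-g^\rho|\leq\Lambda_k\rho$. A disk of radius $\rho$ centred on $[z,w]$ lies in $\ID(z,2d)$, so the mean of a non-negative function over it is at most $4d^2/\rho^2$ times its maximal function at $z$. With $\rho=d$ this gives
\[ |g_k(z)-g_k(w)|\leq\lambda d,\qquad\lambda=6\Lambda_k. \]
With $\rho=d/(4\Lambda_k)$ the means of $h_k$ are at most $\frac12$. So $\langle g^\rho(z)-g^\rho(w),z-w\rangle\geq\frac32d^2$, and
\[ \langle g_k(z)-g_k(w),z-w\rangle\geq d^2. \]
It follows that $g_k-\lambda^2z$ has Lipschitz constant at most $\sqrt{\lambda^4-\lambda^2}\leq\lambda^2-\frac12$ on $E_k$. Extend it by Kirszbraun's theorem and add back $\lambda^2z$. We obtain a Lipschitz map $\tilde g_k$, equal to $g_k$ on $E_k$, with
\begin{equation}\label{mono}
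\langle\tilde g_k(z)-\tilde g_k(w),z-w\rangle\geq\tfrac12|z-w|^2,\qquad z,w\in\IC.
\end{equation}
Thus $\tilde g_k$ is injective, $D\tilde g_k$ generates $\nu$ on $\ID$, and $\tilde g_k\to\bar\nu z$ in measure there.

The convergence is uniform on $\ID_{1/2}$. Indeed, fix $0<\varepsilon<\frac14$. For large $k$, every disk of radius $\varepsilon/2$ in $\ID$ contains a point $w$ with $|\tilde g_k(w)-\bar\nu w|<\varepsilon$. If $z\in\ID_{1/2}$ and $v=\tilde g_k(z)-\bar\nu z\neq0$, take such a $w$ in $\ID(z+\varepsilon v/|v|,\varepsilon/2)$. By (\ref{mono}),
\[ \tfrac12\varepsilon|v|\leq\langle v,w-z\rangle\leq\langle\tilde g_k(w)-\bar\nu z,w-z\rangle\leq C\varepsilon^2, \]
so $|v|\leq2C\varepsilon$. Consequently
\[ \limsup_{k\to\infty}\int_{\ID_{1/2}}J(z,\tilde g_k)=\limsup_{k\to\infty}|\tilde g_k(\ID_{1/2})|\leq\frac\pi4\det\bar\nu=\frac\pi4\,\langle\nu,|\det|\rangle. \]
By (Y2) the Jacobians, which are positive, are equi-integrable on $\ID_{1/2}$. So are the gradients, because (\ref{mono}) gives $|D\tilde g_k|\leq2J(z,\tilde g_k)$.\done

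\begin{lemma}\label{frame}
Let $W$ be frame-indifferent and $\nu$ exceptional. There are invertible $P,Q$ and a constant $m$ such that $\langle PAQ\xi,\xi\rangle\geq-m|\xi|^2$ for all $A\in\supp\nu$ and all $\xi$.
\end{lemma}
\pf For $\zeta\in\IC$ write $\zeta A$ for $A$ followed by multiplication by $\zeta$. Replacing $G$ by $\sup_{|\zeta|=1}G(\zeta A,d)$ does not change $W$. So we may assume $G(\zeta A,d)=G(A,d)$ for $|\zeta|=1$. By convexity, $G(\zeta A,d)\leq G(A,d)$ for $|\zeta|\leq1$. The convex set
\[ Z=\Big\{\int\zeta(A)A\,d\nu(A):\ \zeta:\IM\to\overline\ID\mbox{ Borel}\Big\} \]
contains $\bar\nu$, and Jensen's inequality gives $G(B,\det\bar\nu)\leq W(\bar\nu)$ for $B\in Z$. There are arbitrarily small $R$ of rank one with $\det(\bar\nu\pm R)=\det\bar\nu$. So by (\ref{strict}), $\bar\nu$ is not an interior point of $Z$.

Hence there is $S\neq0$ with $\tr(BS)\leq\tr(\bar\nu S)$ on $Z$. Taking $\zeta$ constant on an arbitrary Borel set and $1$ elsewhere, we get $\tr(\zeta AS)\leq\tr(AS)$ for all $|\zeta|\leq1$ and $A\in\supp\nu$. That is,
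\begin{equation}\label{AS}
AS\mbox{ is symmetric and }\tr(AS)\geq0,\qquad A\in\supp\nu.
\end{equation}

Suppose first that $S$ is invertible. The eigenvalues of $AS$ satisfy $\lambda_1\geq|\lambda_2|$. By Lemma \ref{structure} the determinant is affine on the support, so $\lambda_1|\lambda_2|\leq C(1+\lambda_1)$. Thus $\lambda_2$ is bounded, and we take $P=I$, $Q=S$.

Now let $S$ have rank one. After rotating the coordinates in domain and target, (\ref{AS}) says that each $A\in\supp\nu$ is upper triangular with $A_{11}\geq0$. Let $V$ and $\ell$ be as in Lemma \ref{structure}. If $V$ contained $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, then $V=\ker\ell\oplus\IR E$ and $\det$ would be semidefinite on $V$. So $E\notin V$. Since $\det$ takes both signs on $V$, it follows that $V$ has a basis of rank-one matrices $R_1,R_2$ with diagonals $(1,0)$ and $(0,1)$.

Write $A=\bar\nu+sR_1+tR_2$. The numbers $\alpha=\ell(R_1)$ and $\beta=\ell(R_2)$ are non-zero, and on the support
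\[ s\geq-\bar\nu_{11},\qquad(s-\beta)(t-\alpha)=\alpha\beta. \]
For either choice of sign there are invertible triangular $P,Q$ with $P(A-\bar\nu)Q={\rm diag}(s,\pm t)$. So it suffices to show that $t$ is bounded above or below on the support.

Suppose not. As $t\to\pm\infty$, $s$ tends to $\beta$ from opposite sides, so $c=\bar\nu_{11}+\beta>0$. By Lemma \ref{structure}, $W$ is $\nu$-almost everywhere an affine function of $(s,t)$. The coefficient of $t$ vanishes because $W\geq0$. So there are matrices $A_n^\pm$, with coordinates $t_n^\pm\to\pm\infty$, for which $W(A_n^\pm)$ is bounded and $T(A_n^\pm)/|t_n^\pm|\to\pm(R_2,c)$. Let $G(X)<\infty$ and $\lambda>0$, and put $\theta_n=\lambda/|t_n^\pm|$. By lower semicontinuity and convexity,
\[ G\big(X\pm\lambda(R_2,c)\big)\leq\liminf_{n\to\infty}G\big((1-\theta_n)X+\theta_nT(A_n^\pm)\big)\leq G(X). \]
So $G$ is invariant under translation along $(R_2,c)$. As $G(-A,d)=G(A,d)$, the same is true of $(-R_2,c)$, and hence of $(R_2,0)$ and $(0,1)$. Then $W$ is constant on $\bar\nu+\IR R_2$, contrary to (\ref{strict}).\done

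We can now finish the proof of Theorem \ref{main}. Fix a point $z$ at which Lemmas \ref{jensen} and \ref{blow} apply, and suppose $\nu_z$ is exceptional. Under (a), it is regular by Lemmas \ref{frame} and \ref{monotone}. Under (b), we may assume that the $f_j$ are all homeomorphisms or all in $W^{1,2}_{loc}$. In the first case $\nu_z$ is regular by Lemma \ref{homeo}. In the second it is regular by Lemma \ref{blow}, applied to the $v_j$ if $q\geq2$. Each case contradicts Lemma \ref{rigid}.

So almost every $\nu_z$ is a Dirac mass, and along a subsequence $Df_j\to Df$ almost everywhere. Vitali's theorem, with Rellich's theorem for the $f_j$ themselves, gives the last three conclusions. Finally put $w_j=W_j(Df_j)\eta_j$ and $w=W(Df)\eta$. Then $\liminf w_j\geq w$ almost everywhere, so $\int(w-w_j)^+\to0$ by dominated convergence. By (\ref{energy}),
\[ \int_\Omega|w_j-w|=\int_\Omega(w_j-w)+2\int_\Omega(w-w_j)^+\to0. \]
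This completes the proof.\done

\section{Proof of Theorems \ref{nec} and \ref{counter}.}
\subsection{A simple laminate}
If (\ref{strict}) fails for $R=a\otimes n$, then $W$ is finite and affine on $[A-R,A+R]$, and we may take $R$ as small as we please. Let $\sigma$ be a periodic sawtooth function with slopes $\pm1$, and put $f_j(z)=Az+j^{-1}\sigma(j\langle z,n\rangle)a$. Then $Df_j=A\pm R$, and in the limit each value is taken on half of $\ID$. If $A$ is invertible and $|R|<|A^{-1}|^{-1}$, the $f_j$ are bi-Lipschitz. This proves Theorem \ref{nec}.\done

\subsection{Two staircases}
For Theorem \ref{counter} we join the two sheets of $H$ by staircase laminates, a device due to Faraco \cite{F}. Put
\[ X(a,b,c)=\begin{pmatrix}a+c&c\\c&b+c\end{pmatrix},\qquad F=\{(X(a,b,c),1):\ a,b\geq-2,\ c\leq1\}\subset\IM\times\IR. \]
Each of the three coordinate directions has rank one.

\medskip

\noindent{\bf The integrand.} In suitable affine coordinates $F=[0,\infty)^3\times\{0\}^2$. So the affine functions on $\IM\times\IR$ which are non-positive on $F$ form a convex cone with non-empty interior. Let ${\mathcal C}$ be its intersection with a ball about $0$, and set
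\[ G(\xi)=\int_{\mathcal C}\Big(\sqrt{1+(l(\xi)^+)^2}-1\Big)\,dl,\qquad W=G\circ T. \]
Then $G$ is non-negative, convex and Lipschitz, and vanishes on $F$. If a non-degenerate segment contains a point $\xi\notin F$, the functions $l\in{\mathcal C}$ which are positive at $\xi$ and non-constant on the segment form a set of positive measure. So $G$ is not affine on that segment. Since $H$ contains no rank-one segment, $T$ maps no rank-one segment into $F$. Hence $W$ is strictly rank-one convex everywhere. Also $W(I)=0$, as $I=X(1,1,0)$.

\medskip

\noindent{\bf The measure.} Consider the two planes
\[ Y_2(s,t)=X(s-1,t-1,1),\qquad Y_{-2}(s,t)=X(s-1,1,-1-t). \]
For $\kappa=\pm2$ we have $Y_\kappa(s,t)\in H$ exactly when $st=\kappa$. Begin with the rank-one splitting
\[ I=\tfrac34X(1,1,1)+\tfrac14X(1,1,-3)=\tfrac34Y_2(2,2)+\tfrac14Y_{-2}(2,2). \]
In the plane $Y_\kappa$, for $t=2,4,8,\ldots$ in turn, split $(t,t)$ between $(\kappa/t,t)$ and $(2t,t)$. Then split $(2t,t)$ between $(2t,\kappa/(2t))$ and $(2t,2t)$. These are rank-one splittings. The fraction of the mass at $(t,t)$ which reaches $(2t,2t)$ is
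\[ \frac{t^2-\kappa}{2t^2-\kappa}\cdot\frac{2t^2-\kappa}{4t^2-\kappa}=\frac{t^2-\kappa}{(2t)^2-\kappa}. \]
The rest is left on $H$, at points with $s,t\geq-1$, and $T$ maps these into $F$. After $n$ steps the mass off $H$ is $O(4^{-n})$ and sits at matrices of norm $O(2^n)$.

In the limit we get a probability measure $\nu$ on $H\cap\{W=0\}$ which is not a Dirac mass. For $1<q<2$ it has finite $q$-th moment and barycentre $I$. Moreover $h(I)\leq\langle\nu,h\rangle$ for every rank-one convex, and so every quasiconvex, function $h$ with $|h(A)|\leq C(1+|A|^q)$.

Koumatos, Rindler and Wiedemann \cite[Theorem 3.1]{KRW} proved that for $1<q<2$ a measure on $\{\det=1\}$ with this moment bound, barycentre and Jensen inequality is generated by mappings $f_j\in z+W^{1,q}_0(\ID)$, with $J(z,f_j)=1$ almost everywhere and $|Df_j|^q$ equi-integrable. Then $f_j\rightharpoonup z$ and $W(Df_j)\leq C(1+|Df_j|)$, so $\int_\ID W(Df_j)\to0$ by (Y1). By (Y3) no subsequence of $Df_j$ converges in measure. Any of these sequences also serves for $q=1$. This proves Theorem \ref{counter}.\done

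\section{Applications}
\subsection{The integrands $\Phi(|Df|,J)$}\label{Phi}
Let $\Phi:[0,\infty)\times\IR\to[0,\infty]$ be convex, lower semicontinuous and non-decreasing in $x$. Assume that for $y>0$ it is finite and strictly increasing in $x$. Condition (\ref{strict}) can then be read off from $\Phi$.

\begin{lemma}\label{criterion}
Let $\det A>0$. Then $\Phi(\|\cdot\|,\det)$ is strictly rank-one convex at $A$. The integrand $\Phi(|\cdot|,\det)$ fails to be so exactly when $A$ is not conformal and, near $(|A|,\det A)$, $\Phi$ is affine along the vertical line or along the ray from the origin.
\end{lemma}
\pf It is enough to test (\ref{strict}) with small $R$. Equality holds exactly when the norm is affine on $[A-R,A+R]$ and $\Phi$ is affine on the corresponding segment of the $(x,y)$-plane. The norm $\|\cdot\|$ is never affine there, as $A$ and $R$ are linearly independent.

Write $Az=az+b\bar z$ and $Rz=a'z+b'\bar z$, so that $|A|=|a|+|b|$ and $|a'|=|b'|\neq0$. The operator norm is affine exactly when $b\neq0$ and $a'/a$, $b'/b$ are real. Such an $R$ changes just one of the two singular values of $A$. Changing the larger moves $(x,y)$ along the ray, and changing the smaller moves it vertically.\done

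In \cite[Theorems 1 and 2]{MY}, convex functions $\Phi_j$ increase to $\Phi$, each $\Phi_jy^s$ is convex for some $0<s<1-\frac1p$, and the energy density is $\Phi^p$ with $p>1$. We take the fifth condition there in the form in which it holds in all the applications given, namely that $\Phi$ is strictly increasing in $x$. Extend the functions by $\infty$ for $y<0$ and replace $\Phi$ by the supremum of the lower semicontinuous envelopes of the $\Phi_j$. This changes nothing for $x,y>0$, and it gives the condition on $W_j$.

If $\Phi^p$ is affine on a segment in the open quadrant, then $\Phi$ is both convex and the $p$-th root of an affine function, so it is a positive constant there. Convexity of $\Phi y^s$ then forces $y$ to be constant. This rules out both segments in Lemma \ref{criterion}, and so those theorems follow from Theorem \ref{main}. For the Hilbert-Schmidt norm neither $p>1$ nor the condition on $\Phi y^s$ is needed. For the operator norm, Theorem \ref{nec} shows that $\int|Df|^2/J$ does not have the Radon-Riesz property.

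\subsection{Mean distortion of homeomorphisms}
Put $\IK(A)=\|A\|^2/\det A$ if $\det A>0$, $\IK(0)=2$, and $\IK(A)=\infty$ otherwise. Write $\IK(z,f)=\IK(Df(z))$. Weak convergence of the Jacobians is hard to verify in distortion problems, and here it can be dispensed with.

\begin{theorem}\label{distortion}
Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\Psi(\infty)=\infty$. Let $f_j$ be homeomorphisms with $f_j\rightharpoonup f$ weakly in $W^{1,1}_{loc}(\Omega)$ and
\[ \limsup_{j\to\infty}\int_\Omega\Psi(\IK(z,f_j))\leq\int_\Omega\Psi(\IK(z,f))<\infty. \]
Then $\Psi(\IK(z,f_j))\to\Psi(\IK(z,f))$ in $L^1(\Omega)$ and $f_j\to f$ in $W^{1,1}_{loc}(\Omega)$. If $\Psi(t)=t^p$ with $p\geq1$, then $f_j\to f$ in $W^{1,\frac{2p}{p+1}}_{loc}(\Omega)$.
\end{theorem}
\pf For $Az=az+b\bar z$ with $\det A\geq0$ we have $\IK(A)=2+4|b|^2/\det A$, where $0/0=0$. So $W=\Psi(\IK)$ is polyconvex. It is strictly rank-one convex where $\det A>0$ by Lemma \ref{criterion}, and at $0$ because $W(\pm R)=\infty$. For homeomorphisms, the first two conclusions of Theorem \ref{main} used the Jacobians only through Lemma \ref{jensen}, so we verify that lemma directly.

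The proof of (\ref{lower}) did not involve the Jacobians. Hence almost every $\nu_z$ is carried by $\{\IK<\infty\}$. By Lemmas \ref{blow} and \ref{homeo}, $d=\langle\nu_z,\det\rangle\leq J(z,f)$. If $J(z,f)=0$, then $\nu_z$ is the Dirac mass at $0=Df(z)$. Otherwise the Cauchy-Schwarz inequality gives $\|Df(z)\|^2\leq d\,\langle\nu_z,\IK\rangle$, so
\[ \langle\nu_z,W\rangle\geq\Psi\big(\IK(z,f)J(z,f)/d\big)\geq W(Df(z)). \]
By (\ref{lower}) equality holds almost everywhere, and so $d=J(z,f)$. This is the statement of Lemma \ref{jensen}, and the first two claims follow.

Let $\Psi(t)=t^p$. The $J(z,f_j)$ are bounded in $L^1_{loc}$, by the isoperimetric inequality on suitably chosen circles. For $E\Subset\Omega$, H\"older's inequality gives
\[ \int_E\|Df_j\|^{\frac{2p}{p+1}}\leq\Big(\int_E\IK^p(z,f_j)\Big)^{\frac1{p+1}}\Big(\int_EJ(z,f_j)\Big)^{\frac p{p+1}}. \]
As $\IK^p(z,f_j)$ converges in $L^1$, the integrands on the left are locally equi-integrable, and Vitali's theorem applies.\done

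For minimising sequences, exponents below $\frac{2p}{p+1}$ are reached in \cite[\S3.2]{MY} by means of the Hopf differential of the minimiser. Theorem \ref{distortion} does not need $f$ to be a minimiser.

\subsection{Truncated exponential energies}
The inverse exponential problem is approximated in \cite[\S3.3, \S4]{MY} by the integrands
\[ W_N(A)=\sum_{n=0}^N\frac{p^n\IK^n(A)}{n!}\det A,\qquad N\geq2, \]
which we set equal to $\infty$ where $\IK=\infty$. They are lower semicontinuous and increase to $W=e^{p\IK}\det$, which corresponds to the convex function $\Phi=y\exp(px^2/y)$. This $W$ is strictly rank-one convex wherever it is finite, including at $0$. Also $p\|A\|^2\leq W_N(A)$.

Let $h_N\rightharpoonup h$ in $W^{1,2}_{loc}$, and let (\ref{energy}) hold with positive continuous weights $\eta_N\to\eta$ converging locally uniformly. By Theorem \ref{main} the energy densities converge in $L^1$, so $\|Dh_N\|^2$ is locally equi-integrable and $h_N\to h$ in $W^{1,2}_{loc}$. Neither weak convergence of the Jacobians nor positivity of $J(w,h)$ has to be checked.

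\section{Mappings in higher dimensions.}\label{higher}
Theorem \ref{main} fails for smooth, uniformly Lipschitz mappings from $\IR^2$ to $\IR^4$. The example uses three resonant waves, as in \v{S}ver\'ak's \cite{Sv2}. Identify real $4\times2$ matrices with complex $2\times2$ matrices $X$, and put
\[ W(X)=|X_{12}-X_{21}|^2+\big|\overline{\tr X}+\tfrac43\det X\big|^2. \]
The complex determinant is a linear combination of real minors, so $W$ is polyconvex. For $a\in\IC^2$ and $\xi\in\IR^2$ we have $W(a\otimes\xi)=|a|^2|\xi|^2$, so $W$ is strictly rank-one convex at $0$.

Let $k_1,k_2,k_3\in\IR^2$ be unit vectors with sum zero, and let $\phi(x)=\sum_m e^{i\langle k_m,x\rangle}$. Then $\Delta\phi=-\phi$ and $\det D^2\phi=\frac34\bar\phi$. So the mappings $f_j(x)=j^{-1}(\nabla\phi)(jx)$ satisfy $W(Df_j)=0=W(0)$. They converge to $0$ weakly but not strongly.

Adding the squares of the remaining matrix entries gives an example for mappings of $\IR^n$, for every $n\geq4$. We do not know what happens when $n=3$.

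\end{document}
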